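\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Proof}{\noindent{\sc Proof}. }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Item}[1]{\par\smallskip\noindent$#1$\ }
\newcommand{\Alt}{\mid\!\!\mid}
\newcommand{\spi}{S\pi}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\fn}{\mathit{fn}}
\newcommand{\bn}{\mathit{bn}}
\newcommand{\emit}[2]{\overline{#1}#2}
\newcommand{\out}[1]{\nu\vc{#1}\,\emit{s}{v}}
\newcommand{\act}[1]{\xrightarrow{#1}}
\newcommand{\wact}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\To}{\Rightarrow}
\newcommand{\susp}{{\downarrow}}
\newcommand{\lsusp}{{\Downarrow_L}}
\newcommand{\lbis}{\approx_L}
\newcommand{\obis}{\approx_O}
\newcommand{\cbis}{\approx_C}
\newcommand{\R}{\mathrel{\mathcal{R}}}
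\newcommand{\pause}{\mathsf{pause}}

\begin{document}

\title{Bisimulation in the synchronous $\pi$-calculus:\\
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\spi$-calculus is a synchronous relative of the $\pi$-calculus whose
threads communicate through signals. Its basic semantic result, due to
Amadio, states that labelled and contextual bisimulation coincide. We give a
short, self-contained proof of this characterisation for arbitrary programs,
and we correct its statement. The correction concerns the list in which the
values on a signal are collected at the end of an instant. If each reader
receives this list in an order of its own, we prove the theorem exactly as
stated. If all readers see the same order, as the original rules prescribe,
the theorem is false. The same proof shows that it becomes true once
labelled bisimulation has one more clause, which observes that order.
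\end{abstract}

\section{Introduction}
A synchronous program runs in a succession of instants. In the SL model
\cite{BS96}, an emitted signal stays available throughout the instant, and
the instant ends when no thread can move. The $\spi$-calculus \cite{A07}
lets signals carry first-order values, signal names included. The main
theorem of \cite{A07} identifies a labelled bisimulation $\lbis$, whose input
clause comes from the asynchronous $\pi$-calculus \cite{ACS98}, with a
contextual bisimulation $\cbis$ in the style of Honda and Yoshida
\cite{HY95}.

The proof in \cite{A07} develops a strong bisimulation and an up-to
technique. It then shows that $\lbis$ is preserved by emissions, that it is
transitive, and, in twelve cases, that it is preserved by static contexts.
For the converse it uses tests made of nested internal choices, whose
progress is followed step by step. Amadio and Dogguy \cite{AD07} later gave
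a more convenient labelled semantics. Their characterisation is limited to
reactive programs and rests on the theorem of \cite{A07}. We know of no
other proof.

In this paper we give a shorter argument. Before we do so, the statement has
to be repaired. When an instant ends, the values emitted on a signal are put
in a list in an unpredictable order, and the rules of \cite{A07} show the
{\em same} list to every thread. A context can correlate this order with the
future of a program, whereas $\lbis$ cannot. As a result, {\em under these
rules $\lbis$ does not imply $\cbis$} (proposition \ref{counter}), and the
theorem cannot be proved as printed. We have not found this observed
elsewhere. One can change either the rule or the bisimulation, and a single
proof covers both repairs (theorem \ref{main}). If the order is not shared,
then ${\lbis}={\cbis}$ with both definitions unchanged. If it is shared,
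then $\cbis$ is characterised by adding one clause to $\lbis$. No
reactivity or determinacy is assumed.

The proof is short for three reasons.
\begin{enumerate}
\item Emissions persist, so an output does nothing but open a scope. We can
perform all the outputs of a program {\em before} looking at its context.
After that no name is extruded, and we only have to check the three clauses
of {\em barbed} bisimulation. We never need $\lbis$ to be transitive.
\item A context that publishes the private names of a program is as
discriminating as any other context binding them. This is proved once, and
from then on tests may use private names directly.
\item A test announces success by publishing these names. The clause for
commitments then guarantees that the test has run to completion, so no
internal choice is required.
\end{enumerate}

Several ingredients are borrowed. The matching test of section
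\ref{derived}, the properties of L-suspension in section \ref{live-sec},
and the publication of names on fresh signals are in \cite{A07}. Cancelling
such a publication is a familiar step in completeness proofs for the
$\pi$-calculus (see, {\em e.g.}, \cite{JR05,H07}), and so is the inertness
of deterministic steps (cf.\ \cite{GS96}). Treating an input as composition
with an emission is a theme of \cite{AD07}. We prove everything we use, and
only assume that the reader knows the usual conventions of the
$\pi$-calculus.

\section{The $\spi$-calculus}
We recall the calculus of \cite{A07}. Programs, continuations, and static
contexts are given by:
\[
\begin{array}{l}
P ::= 0 \Alt A(\vc e) \Alt \emit{s}{e} \Alt s(x).P,K \Alt [s_1=s_2]P_1,P_2
 \Alt [w\unrhd p]P_1,P_2 \Alt \nu s\,P \Alt P_1\mid P_2\\[2pt]
K ::= A(\vc r) \qquad\qquad C ::= [~] \Alt C\mid P \Alt \nu s\,C~.
\end{array}
\]
Values $v$ are built from signal names and constructors. Expressions $e$ and
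patterns $p$ may also contain variables, and the arguments $\vc r$ of a
continuation may also contain dereferenced signals $!s$. The subject $w$ of
a pattern matching is a variable or a value. Names count as variables, and
all the variables of $p$ are bound in $P_1$. Each identifier has one
equation $A(\vc x)=P$, with the free variables of $P$ among $\vc x$.

Everything is well typed. The types include $1$ (with the value $*$),
$\mathit{list}(t)$, and $\mathit{sig}(t)$, and each signal type has
infinitely many names. We consider programs whose only free variables are
names, up to $\alpha$-conversion. A {\em thread} is a call, an emission, a
present statement $s(x).P,K$, or a matching.

\subsection{Transitions}
An action is $\tau$, an input $sv$, or an output $\out t$, where $\vc t$ is
a set of names of $v$ other than $s$. A call $A(\vc v)$ makes a $\tau$-step
to its instantiated body. The thread $[s_1=s_2]P_1,P_2$ makes a $\tau$-step
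to $P_1$ if $s_1=s_2$, and to $P_2$ otherwise. The thread
$[v\unrhd p]P_1,P_2$ makes a $\tau$-step to $\sigma P_1$ if $v$ is an
instance $\sigma p$ of $p$, and to $P_2$ otherwise. The remaining rules, up
to symmetry, are:
\begin{gather*}
\emit sv\act{\emit sv}\emit sv \qquad\qquad
s(x).P,K\act{sv}[v/x]P\mid\emit sv\\[4pt]
\frac{P\act\alpha P'\quad \bn(\alpha)\cap\fn(Q)=\emptyset}
     {P\mid Q\act\alpha P'\mid Q}\qquad
\frac{P\act{\out t}P'\quad Q\act{sv}Q'\quad \vc t\cap\fn(Q)=\emptyset}
     {P\mid Q\act\tau\nu\vc t\,(P'\mid Q')}\\[4pt]
\frac{P\act\alpha P'\quad t\mbox{ not in }\alpha}
     {\nu t\,P\act\alpha\nu t\,P'}\qquad
\frac{P\act{\out t}P'\quad t'\neq s\quad t'\in\fn(v)\setminus\vc t}
     {\nu t'\,P\act{\nu t',\vc t\;\emit sv}P'}
\end{gather*}
We write $\to$ for $\act\tau$, $\To$ for its reflexive and transitive
closure, and $\wact\alpha$ for $\To\act\alpha\To$.

Let $\equiv$ be the least equivalence, preserved by static contexts, for
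which parallel composition is associative and commutative with unit $0$, and
\[
\nu s\,\nu t\,P\equiv\nu t\,\nu s\,P,\qquad
\emit sv\mid\emit sv\equiv\emit sv,\qquad
\nu s\,Q\equiv Q,\qquad (\nu s\,P)\mid Q\equiv\nu s\,(P\mid Q),
\]
where $s\notin\fn(Q)$. Every program is congruent to a {\em standard form}
$\nu\vc t\,M$, with $M$ a parallel composition of threads.

\begin{proposition}[transitions of standard forms]\label{standard}
Let $P\equiv\nu\vc t\,M$. Up to $\equiv$ and the choice of the bound names
$\vc t$, the transitions of $P$ are the following.
\Item{(\tau)} A call or matching of $M$ makes its step, or a thread
$s(x).Q,K$ of $M$ becomes $[v/x]Q$, where $\emit sv$ is in $M$.
\Item{(sv)} A thread $s(x).Q,K$ of $M$ becomes $[v/x]Q\mid\emit sv$, where
no name of $\vc t$ occurs in $sv$.
\Item{(\out u)} $P$ becomes $\nu(\vc t\setminus\vc u)\,M$, where $\emit sv$
is in $M$, $s\notin\vc t$, and $\vc u=\vc t\cap\fn(v)$.
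\end{proposition}
\Proof For the standard form obtained by pulling out the restrictions of
$P$, argue by induction on $P$. In a parallel composition, either the threads
involved lie on one side, or an emission on one side meets a present
statement on the other. These are the two rules for composition, and the
copy of $\emit sv$ left by a synchronisation is absorbed by $\equiv$. For a
restriction, the two rules give exactly the side conditions above. Finally,
the laws of $\equiv$ change a standard form only by renaming, reordering,
unused restrictions, and repeated emissions. None of these affects the list.
\qed

Let $E(P)$ be the finite set of emissions $\emit sv$ that $P$ can output
without extruding a name. We call $P$ {\em exposed} if it has no other
outputs. The following facts can be read off proposition \ref{standard}.
\Item{(F1)} If $P\act{\out u}P'$ then $P\equiv\nu\vc u\,P'$ and
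$\emit sv\in E(P')$.
\Item{(F2)} If $P\act{sv}P'$ then $P\mid\emit sv\to P'\equiv P'\mid\emit sv$.
Every $\tau$-step of $P\mid\emit sv$ either arises in this way or is a
$\tau$-step of $P$.
\Item{(F3)} A $\tau$-step creates no free name and removes nothing from
$E(P)$.

\subsection{The end of the instant}
A program is {\em suspended}, written $P\susp$, if it has no $\tau$-step.
Throughout, $S$ denotes a parallel composition of emissions and $I$ a
parallel composition of present statements, both possibly empty. A suspended
program has a standard form $\nu\vc t\,(S\mid I)$ in which $I$ waits on no
signal emitted by $S$.

A {\em listing} of a set of emissions maps each signal to a repetition-free
list of all the values emitted on it. For a listing $W$, let $W(I)$ be the
parallel composition of the continuations of $I$, with each $!s$ replaced by
$W(s)$. The {\em successors} of a suspended program are given by:
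\[
\nu\vc t\,(S\mid I)\mapsto\nu\vc t\,W(I)\qquad
\mbox{for every listing $W$ of $S$.}
\]
We call this the {\em shared order} semantics. It is the one of
\cite{A07,AD07}.\footnote{As in \cite{AD07}, restrictions are moved to the
top before the instant ends. On standard forms this agrees with the rules of
\cite{A07}. Applied to an inner restriction, those rules would let $t$ escape
its scope in $(\nu t\,\emit st)\mid\pause.A(!s)$, against the scope extrusion
law that \cite{A07} relies on. This point plays no part in proposition
\ref{counter}.} We also consider the semantics with {\em separate orders},
in which each occurrence of $!s$ may use its own listing of $S$.

With the shared order, we write $P\mapsto_V P'$ if $P$ is exposed, $V$ is a
listing of $E(P)$, and $P\mapsto P'$ by a listing that agrees with $V$
outside $\vc t$. Every successor of an exposed program arises in this way.

\Item{(F4)} Let $P$ be exposed and suspended, and let $I$ wait on no signal
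emitted in $E(P)$. Then $P\mid I$ is suspended. With the shared order, its
successors are the programs $P'\mid V(I)$ such that $P\mapsto_V P'$. With
separate orders, they are the programs $P'\mid I'$ such that $P\mapsto P'$
and, independently, $I'$ is obtained from the continuations of $I$ using any
listings of $E(P)$.

\smallskip\noindent
Indeed, $I$ only dereferences signals that $P$ does not restrict, and the
lists for these contain no restricted name because $P$ is exposed.

Congruent programs have the same free names and, up to $\equiv$, the same
transitions and successors. Hence closing any of the bisimulations below
under $\equiv$ gives a bisimulation of the same kind, and {\em we identify
congruent programs}. All our notions are also invariant under
type-preserving permutations of names. In particular, after renaming the
content of its hole, a static context can be written
$\nu\vc t\,([~]\mid U)$, with $U$ a parallel composition of threads.

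\subsection{Derived operators}\label{derived}
We write $\overline s$ for $\emit s*$, and $s(x).P$ for a present statement
whose continuation has body $0$. We let $\pause.K=\nu z\,(z(x).0,K)$, with
$z$ fresh. A $\tau$-step is {\em deterministic} if it is the only transition
of the program, whatever the label.

Let $\vc u$ be some of the names of $v$, and let $X$ be a finite set of names,
disjoint from $\vc u$, that contains the others. The test
$[x=\nu\vc u\,v]_X\,U$ is a chain of matchings, each of which fails to $0$.
It first matches $x$ against $v$, read as a pattern in which the names
outside $\vc u$ are replaced by fresh variables. (If $v$ is a name, this is
just a substitution.) It then checks that these variables equal the names
they replace, and that the names $\vc u$ differ from each other and from
those of $X$. Only names of the same type need to be compared. Thus:

\Item{(F5)} The program $[w=\nu\vc u\,v]_X\,U$ reduces by deterministic
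steps to $\sigma U$ if $w=\sigma v$ for an injective map $\sigma$ from
$\vc u$ to names outside $X$, and to $0$ otherwise.

\smallskip\noindent
When $\vc u$ is empty we simply write $[x=v]\,U$.

\section{The bisimulations and their characterisation}
The next three definitions are those of \cite{A07}.

\begin{definition}[L-suspension, commitment]
We write $P\lsusp$, and call $P$ {\em live}, if some finite sequence of
labelled transitions leads from $P$ to a suspended program. Otherwise $P$ is
{\em dead}. We write $P\searrow\overline s$, and say that $P$ commits on $s$,
if $P$ has an output on $s$.
\end{definition}

\begin{definition}[labelled bisimulation]
$\lbis$ is the largest symmetric relation $\R$ such that $P\R Q$ implies:
\Item{(L1)} If $P\to P'$ then $Q\To Q'$ for some $Q'$ with $P'\R Q'$.
\Item{(L2)} If $P\act{\out t}P'$, $P\lsusp$, and $\vc t\cap\fn(Q)=\emptyset$,
then $Q\wact{\out t}Q'$ for some $Q'$ with $P'\R Q'$.
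\Item{(L3)} If $P\act{sv}P'$ then, for some $Q'$, either $Q\wact{sv}Q'$ and
$P'\R Q'$, or $Q\To Q'$ and $P'\R(Q'\mid\emit sv)$.
\Item{(L4)} For every $S$, if $(P\mid S)\susp$ and $P\mid S\mapsto P''$ then,
for some $Q'$ and $Q''$, we have $Q\mid S\To Q'$, $Q'\susp$,
$(P\mid S)\R Q'$, $Q'\mapsto Q''$, and $P''\R Q''$.
\end{definition}

\begin{definition}[contextual bisimulation]
$\cbis$ is the largest symmetric relation $\R$ such that $P\R Q$ implies:
\Item{(B1)} If $P\to P'$ then $Q\To Q'$ for some $Q'$ with $P'\R Q'$.
\Item{(B2)} If $P\searrow\overline s$ and $P\lsusp$ then $Q\To Q'$ for some
$Q'$ with $Q'\searrow\overline s$ and $P\R Q'$.
\Item{(B3)} If $P\susp$ and $P\mapsto P''$ then, for some $Q'$ and $Q''$, we
have $Q\To Q'$, $Q'\susp$, $P\R Q'$, $Q'\mapsto Q''$, and $P''\R Q''$.
\Item{(C1)} $C[P]\R C[Q]$ for every static context $C$.
\end{definition}

Condition $(L4)$ lets the two programs list their emissions differently. A
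context that reads the same list can notice.

\begin{proposition}[a counterexample]\label{counter}
With the shared order, there are programs $P,Q$ such that $P\lbis Q$ and
$P\not\cbis Q$.
\end{proposition}
\Proof Let $v_0=[\,]$ and $v_1=[*]$, and define:
\[
\begin{array}{ll}
P=\emit s{v_0}\mid\emit s{v_1}\mid\pause.A(!s,a),\qquad&
A(l,a)=[\,l\unrhd[v_0;v_1]\,]\,\overline a,0,\\
Q=\emit s{v_0}\mid\emit s{v_1}\mid\pause.B(!s,a),&
B(l,a)=[\,l\unrhd[v_1;v_0]\,]\,\overline a,0.
\end{array}
\]
Let $\ell^r$ be the reverse of the list $\ell$. The calls $A(\ell,a)$ and
$B(\ell^r,a)$ reach the same program in two deterministic steps, so they are
labelled bisimilar. For every $S$, the programs $P\mid S$ and $Q\mid S$ are
suspended and have no inputs. They have the same outputs, which leave them
unchanged. Moreover $P\mid S\mapsto A(\ell,a)$ if and only if
$Q\mid S\mapsto B(\ell^r,a)$. So adding the pairs $(P\mid S,Q\mid S)$ and
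their converses to $\lbis$ preserves $(L1$--$4)$, and $P\lbis Q$.

Now let $U=\pause.A(!s,b)$, with $b\neq a$. Choosing the list $[v_0;v_1]$
gives $P\mid U\mapsto\cdot\To\overline a\mid\overline b$. The program
$Q\mid U$ is suspended, and its successors are $B(\ell,a)\mid A(\ell,b)$ for
$\ell=[v_0;v_1]$ and $\ell=[v_1;v_0]$. The first can never commit on $a$, and
the second can never commit on $b$. By $(B3)$, $(B1)$, and $(B2)$, we have
$P\mid U\not\cbis Q\mid U$, and so $P\not\cbis Q$. \qed

The faulty step in \cite[section 6]{A07} is in case $(L4)$ of the congruence
proof, where the context is taken to have the same continuation beside both
programs. The example applies equally to the compositionality theorem of
\cite{AD07}, whose end-of-instant action does not record the order either.
The remedy is to record it, provided that what follows can be observed at
all.

\begin{definition}[order-sensitive labelled bisimulation]
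With the shared order, $\obis$ is the largest symmetric relation $\R$ such
that $P\R Q$ implies $(L1$--$4)$ and:
\Item{(L5)} If $P\mapsto_V P''$ and $P''\lsusp$ then, for some $Q'$ and
$Q''$, we have $Q\To Q'$, $P\R Q'$, $Q'\mapsto_V Q''$, and $P''\R Q''$.
\end{definition}

\begin{theorem}\label{main}
Let $P,Q$ be arbitrary programs.
\Item{(1)} With separate orders, $P\lbis Q$ if and only if $P\cbis Q$.
\Item{(2)} With the shared order, $P\obis Q$ if and only if $P\cbis Q$. In
particular, $P\cbis Q$ implies $P\lbis Q$.
\end{theorem}

We prove the two parts together. From now on, $\approx$ stands for $\lbis$
with separate orders and for $\obis$ with the shared order. In the first
case, every mention of $(L5)$ is to be skipped.

\section{Properties of L-suspension}\label{live-sec}

\begin{proposition}\label{live}
$(1)$ If $C[P]$ is live then so is $P$.
\Item{(2)} If $P$ is live then $P\mid U\To Z$ for some $U$ and some
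suspended $Z$.
\Item{(3)} If $P$ is live, and $P\lbis Q$ or $P\cbis Q$, then $Q$ is live.
\end{proposition}
\Proof $(1)$ Up to renaming, a transition of $\nu\vc t\,(P\mid U)$ leads to
some $\nu\vc t'\,(P'\mid U')$ with $P'=P$ or $P\act\alpha P'$. Also, if
$\nu\vc t\,(P\mid U)$ is suspended then so is $P$. Conclude by induction on
the length of a path to a suspended program.

\Item{(2)} We use induction on the length of such a path from $P$. If
$P\susp$, take $U=0$. Otherwise the path starts with $P\act\alpha P'$, and the
inductive hypothesis gives $U'$ for $P'$. If $\alpha=\tau$, take $U=U'$. If
$\alpha=sv$, take $U=\emit sv\mid U'$ and use $(F2)$. If $\alpha=\out u$,
take $U=s(x).[x=\nu\vc u\,v]_{\fn(P)}\,U'$, so that
$P\mid U\To\nu\vc u\,(P'\mid U')$.

\Item{(3)} For $\lbis$ we use the same induction. If $P\susp$ then $Q$
reduces to a suspended program by $(L4)$. Otherwise the path starts with
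$P\act\alpha P'$, where we may take $\bn(\alpha)$ fresh. By $(L1$--$3)$, $Q$
reaches some $Q'$ with $P'\lbis Q'$ or $P'\lbis Q'\mid\emit sv$. By the
inductive hypothesis and (1), $Q'$ is live, and hence so is $Q$.

For $\cbis$, take $U$ from (2). By $(C1)$, $(B1)$, and $(B3)$, the program
$Q\mid U$ reduces to a suspended one. So $Q$ is live by (1). \qed

\section{Labelled bisimulation in static contexts}
The next proposition contains every use of $(L2)$ in this section.

\begin{proposition}[exposing a program]\label{expose}
$(1)$ Let $P\approx Q$ with $P$ live. There are fresh names $\vc u$ and
programs $P_1\approx Q_1$ such that $P\equiv\nu\vc u\,P_1$,
$Q\To\nu\vc u\,Q_1$, $P_1$ is exposed, and $E(P_1)\subseteq E(Q_1)$.
\Item{(2)} Let $\R$ be a symmetric relation satisfying $(L2)$. If $P\R Q$,
both are suspended, and $P$ is exposed, then $Q$ is exposed and $E(Q)=E(P)$.
\end{proposition}
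\Proof $(1)$ Suppose $P\act{\out u}P'$ with $\vc u$ fresh. By $(L2)$, $(F1)$,
and $(F3)$, there is $Q'\approx P'$ such that $P\equiv\nu\vc u\,P'$,
$Q\To\nu\vc u\,Q'$, and $\emit sv\in E(Q')$. By proposition \ref{live}(1),
$P'$ is live. So we can pass from $(P,Q)$ to $(P',Q')$ and repeat.

We first do this for outputs that extrude names, as long as there are any.
Each of them removes a restriction from the standard form, so we reach an
exposed program. We then do it once for each output of that program. These
steps leave the left side unchanged, and by $(F3)$ the right side loses no
emission.

\Item{(2)} Both programs are live and neither has a $\tau$-step. By $(L2)$,
they have the same output labels, bound names being chosen fresh. \qed

\begin{proposition}\label{sound}
If $P\approx Q$ then $P\cbis Q$.
\end{proposition}
\Proof Let $\R$ consist of all pairs $(C[P],C[Q])$ with $P\approx Q$,
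together with all pairs of dead programs. It is symmetric, and it satisfies
$(C1)$ by proposition \ref{live}(1). Pairs of dead programs satisfy $(B1)$
because a reduct of a dead program is dead, and they satisfy $(B2$--$3)$
vacuously.

It remains to check $(B1$--$3)$ for a pair
\[
\nu\vc t\,(P\mid U)\ \R\ \nu\vc t\,(Q\mid U),
\]
where $P\approx Q$ and $U$ is a parallel composition of threads. If $P$ is
dead then both sides are dead by proposition \ref{live}, so let $P$ be live.
Each of $(B1$--$3)$ allows the right side to begin with $\tau$-steps. Hence,
by proposition \ref{expose}(1), and after adding $\vc u$ to $\vc t$, we may
assume that {\em $P$ is exposed and $E(P)\subseteq E(Q)$}.

\Item{(B1)} Consider the thread that is rewritten. If it is in $U$, any
emission it reads is in $U$ or in $E(P)\subseteq E(Q)$, so the right side can
make the same step. If the step is a $\tau$-step of $P$, apply $(L1)$.
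Otherwise a thread of $P$ reads an emission $\emit sv$ of $U$. Then
$P\act{sv}P'$ and the reduct is $\nu\vc t\,(P'\mid U)$. In both alternatives
of $(L3)$ we get $Q\mid U\To Q'\mid U$, with $P'\approx Q'$ or
$P'\approx Q'\mid\emit sv$. This suffices, since $U\equiv\emit sv\mid U$.

\Item{(B2)} A commitment of the left side comes from $U$ or from
$E(P)\subseteq E(Q)$. So the right side has it already.

\Item{(B3)} If the left side is suspended then $U\equiv S\mid I$, where
$P\mid S$ is exposed and suspended and $I$ waits on no signal that it emits.
By $(F4)$, the given successor is $\nu\vc t\,(P''\mid I')$, where
$P\mid S\mapsto P''$ and $I'$ comes from the continuations of $I$. Condition
$(L4)$ gives
\[
Q\mid S\To Q',\quad Q'\susp,\quad P\mid S\approx Q',\quad
Q'\mapsto Q'',\quad P''\approx Q''.
\]
By proposition \ref{expose}(2), $Q'$ is exposed and $E(Q')=E(P\mid S)$. So
the right side reduces to $\nu\vc t\,(Q'\mid I)$, which is related to the left
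side and is suspended by $(F4)$. We need a successor of it related to
$\nu\vc t\,(P''\mid I')$.

With separate orders, $I$ can make the same choices on both sides, and we take
$\nu\vc t\,(Q''\mid I')$. With the shared order, $I'=V(I)$ where
$P\mid S\mapsto_V P''$. If $P''$ is live, then $(L5)$ for the suspended pair
$P\mid S\approx Q'$ lets us choose $Q''$ with $Q'\mapsto_V Q''$, and again we
take $\nu\vc t\,(Q''\mid I')$. If $P''$ is dead then so is $Q''$, by
proposition \ref{live}(3). We take any successor containing $Q''$, and the
two successors are related because both are dead. \qed

\section{Discriminating contexts}
For distinct names $\vc t=t_1,\ldots,t_n$ with $n\geq1$, let
\[
O_{\vc t}=\emit{a_1}{t_1}\mid\cdots\mid\emit{a_n}{t_n},
\]
where the signals $\vc a=a_1,\ldots,a_n$ are distinct and fresh for $\vc t$
and for the programs being compared. By renaming, their choice is immaterial.
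A program $Q$ never learns these signals. So the reducts of
$\nu\vc t\,(Q\mid O_{\vc t})$ are the programs $\nu\vc t\,(Q'\mid O_{\vc t})$
with $Q\To Q'$, and such a reduct is suspended exactly when $Q'$ is.

\begin{proposition}\label{laws}
$(1)$ $\cbis$ is transitive.
\Item{(2)} If $D\to D'$ is deterministic then $D\cbis D'$. Also,
$\nu\vc a\,O_{\vc t}\cbis0$.
\Item{(3)} If $P$ is live then $\nu\vc t\,(P\mid O_{\vc t})$ is live and
commits on $a_1$.
\end{proposition}
\Proof $(1)$ The relation ${\cbis}\circ{\cbis}$ is symmetric and satisfies
$(C1)$ and $(B1)$. For $(B2)$ and $(B3)$, let $P_1\cbis P_2\cbis P_3$, and let
$P_2$ answer $P_1$ by $P_2\To P_2'$. By $(B1)$, $P_3\To P_3'$ with
$P_2'\cbis P_3'$. Now apply the same clause to this pair. In the case of
$(B2)$, $P_2'$ is live by proposition \ref{live}(3).

\Item{(2)} By proposition \ref{sound}, it is enough to check $(L1$--$5)$ for
the identity together with the following pairs and their converses. The first
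is $(D,D')$. Here $D'$ answers the only transition of $D$ by standing still,
and no $D\mid S$ is suspended, while $D$ answers anything by first moving to
$D'$. The others are the pairs $((\nu\vc a\,O_{\vc t})\mid S,\ S)$. Here both
sides are suspended and exposed, their only transitions are the outputs of
$S$, and their successor is $0$ for every listing.

\Item{(3)} Take $U$ and $Z$ from proposition \ref{live}(2), and take $\vc a$
fresh for $U$. Then $P\mid O_{\vc t}\mid U$ reduces to the suspended program
$Z\mid O_{\vc t}$, so $P\mid O_{\vc t}$ is live. The program
$\nu\vc t\,(P\mid O_{\vc t})$ reaches it by $n$ outputs, the first of them on
$a_1$. \qed

\begin{definition}
We write $P\sim_{\vc t}Q$ if $\nu\vc t\,(P\mid U)\cbis\nu\vc t\,(Q\mid U)$ for
every program $U$. The names $\vc t$ may occur in $U$.
\end{definition}

\begin{proposition}[one context suffices]\label{one}
If $\nu\vc t\,(P\mid O_{\vc t})\cbis\nu\vc t\,(Q\mid O_{\vc t})$ then
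$P\sim_{\vc t}Q$.
\end{proposition}
\Proof Given $U$, take $\vc a$ fresh for $U$ as well, and let
$U^*=a_1(t_1).\cdots a_n(t_n).U$. The program
$\nu\vc a\,(O_{\vc t}\mid U^*)$ reduces in $n$ deterministic steps to
$(\nu\vc a\,O_{\vc t})\mid U$, so it is contextually bisimilar to $U$ by
proposition \ref{laws}. No $t_i$ is free in $U^*$. Hence, for the static
context $C=\nu\vc a\,([~]\mid U^*)$,
\[
C[\nu\vc t\,(P\mid O_{\vc t})]\ \equiv\
\nu\vc t\,(P\mid\nu\vc a\,(O_{\vc t}\mid U^*))\ \cbis\ \nu\vc t\,(P\mid U).
\]
The same holds for $Q$. Conclude by $(C1)$ and transitivity. \qed

\begin{proposition}\label{complete}
If $P\cbis Q$ then $P\approx Q$.
\end{proposition}
\Proof Let $\R$ be the union of the relations $\sim_{\vc t}$ over all
non-empty $\vc t$. It is symmetric, it contains $\cbis$ by $(C1)$, and by its
definition it is preserved by parallel composition. We assume
$P\sim_{\vc t}Q$ and check $(L1$--$5)$.

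\Item{(L1)} Let $P\to P'$ and take $U=O_{\vc t}$. By $(B1)$, $Q\To Q'$ with
$\nu\vc t\,(P'\mid O_{\vc t})\cbis\nu\vc t\,(Q'\mid O_{\vc t})$. So
$P'\sim_{\vc t}Q'$ by proposition \ref{one}.

\Item{(L2)} Let $P$ be live and $P\act{\out u}P'$, with $\vc u$ disjoint from
$X=\fn(P\mid Q)$. The names of $\vc t$ outside $X$ can be renamed, so we may
assume that $\vc u$ is disjoint from $\vc t$ too. Take
\[
U=s(x).[x=\nu\vc u\,v]_X\,O_{\vc t,\vc u}~.
\]
Then $\nu\vc t\,(P\mid U)\To Y$, where
$Y=\nu\vc t,\vc u\,(P'\mid O_{\vc t,\vc u})$. By $(F1)$ and proposition
\ref{live}(1), $P'$ is live. So $Y$ is live and commits on $a_1$. By $(B1)$
and then $(B2)$, there is $Z$ such that
\[
\nu\vc t\,(Q\mid U)\To Z,\qquad Y\cbis Z,\qquad Z\searrow\overline{a_1}.
\]
Only $U$ can emit on $a_1$, and only after its test has succeeded. Moreover
$U$ emits nothing that $Q$ can read. So this reduction consists of
$\tau$-steps of $Q$, one reception by $U$ of an emission $\emit sw$ of a
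reduct $Q_1$ of $Q$, and the steps of the test on $w$.

By $(F5)$, $w=\sigma v$, where $\sigma$ maps $\vc u$ injectively outside $X$.
Now $\fn(Q_1)\subseteq X$ by $(F3)$, and the restricted names of $Q_1$ can be
taken outside $X$. So the names $\sigma(\vc u)$ are exactly the restricted
names of $Q_1$ that occur in $w$, and we may $\alpha$-convert them to $\vc u$.
Thus $Q\wact{\out u}Q'$ and $Z\equiv\nu\vc t,\vc u\,(Q'\mid O_{\vc t,\vc u})$.
Proposition \ref{one} gives $P'\sim_{\vc t,\vc u}Q'$.

\Item{(L3)} Let $P\act{sv}P'$. Then $P\mid\emit sv\to P'$ and
$(P\mid\emit sv)\R(Q\mid\emit sv)$. By $(L1)$, just proved,
$Q\mid\emit sv\To Z$ with $P'\R Z$. By $(F2)$, either $Q\wact{sv}Z$, or the
added emission is never read and $Z\equiv Q'\mid\emit sv$ with $Q\To Q'$.

\Item{(L4),(L5)} As $\R$ is preserved by parallel composition, we may take $S$
empty in $(L4)$. Let $P\susp$ and $P\mapsto P''$. Condition $(B3)$ with
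$U=O_{\vc t}$, followed by proposition \ref{one}, gives a suspended $Q'$ with
$Q\To Q'$ and $P\sim_{\vc t}Q'$.

For $(L4)$, take $U=\pause.K$, where $K$ is a call with body $O_{\vc t}$. Then
$\nu\vc t\,(P\mid U)\mapsto\nu\vc t\,(P''\mid K)$. Since
$\nu\vc t\,(Q'\mid U)$ is suspended, $(B3)$ gives $Q'\mapsto Q''$ with
$\nu\vc t\,(P''\mid K)\cbis\nu\vc t\,(Q''\mid K)$. By proposition \ref{laws},
we may replace $K$ by $O_{\vc t}$. So $P''\sim_{\vc t}Q''$ by proposition
\ref{one}.

For $(L5)$, suppose that $P\mapsto_V P''$ and that $P''$ is live. Since $\R$
satisfies $(L2)$, proposition \ref{expose}(2) shows that $Q'$ is exposed and
$E(Q')=E(P)$. Let $s_1,\ldots,s_m$ be the signals emitted in $E(P)$. This time
take $U=\pause.K$ with $K=A(!s_1,\ldots,!s_m,\vc y)$, where
\[
A(l_1,\ldots,l_m,\vc y)=[l_1=V(s_1)]\cdots[l_m=V(s_m)]\,O_{\vc t}
\]
and $\vc y$ lists the free names of the body. For a listing $V'$ of $E(P)$,
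let $V'(K)$ be the call $K$ with each $!s_i$ replaced by $V'(s_i)$. By $(F5)$
and proposition \ref{laws}, $V(K)\cbis O_{\vc t}$, and $V'(K)\cbis0$ if
$V'\neq V$. Now $(B3)$ and $(F4)$ give $Q'\mapsto_{V'}Q''$, for some $V'$,
with
\[
\nu\vc t\,(P''\mid O_{\vc t})\ \cbis\ \nu\vc t\,(Q''\mid V'(K)).
\]
The left side is live and commits on $a_1$. If $V'\neq V$, it would be
contextually bisimilar to $\nu\vc t\,Q''$, in which $a_1$ is not free, and
this contradicts $(B2)$. So $V'=V$, and proposition \ref{one} gives
$P''\sim_{\vc t}Q''$. \qed

Propositions \ref{sound} and \ref{complete} prove theorem \ref{main}.

\begin{remark}
With the shared order, the statement of \cite{A07} remains true for programs
that, together with the equations they use, dereference only signals of type
$\mathit{sig}(1)$. This class is closed under transitions, successors, and
the addition of emissions. All listings agree on such signals, so within the
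class $(L5)$ follows from $(L4)$ and proposition \ref{expose}(2). Hence
$\lbis$, $\obis$, and $\cbis$ coincide on it.
\end{remark}

\section{Conclusion}
The characterisation of contextual bisimulation in the $\spi$-calculus comes
down to two facts about private names. A program can extrude all the names it
offers before it meets its context, and a context that publishes names can
stand for any context that binds them. Once extrusion is out of the way, the
end of the instant is easy to analyse, and one sees that the order in which
values are collected is information shared between a program and its
environment. A labelled bisimulation has to observe this order, unless the
semantics stops sharing it.

\end{document}
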